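# A short proof of the Razumov–Stroganov theorem on Bethe roots and alternating sign matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Razumov and Stroganov proved that, for the XXZ chain of odd length at $\Delta=-1/2$, the elementary symmetric polynomials in the Bethe roots of a distinguished state give the refined enumeration of alternating sign matrices. We prove this by differentiating one polynomial identity $M+1$ times and applying Taylor's formula. No rapidities, Fourier coefficients, linear systems or hypergeometric equations are needed. Two short, optional supplements remove the refined alternating sign matrix theorem from the proof, and the Bethe ansatz from the statement about components.

## 1. The theorem

Fix $M\ge1$ and put $N=2M+1$. Let $A(n)$ be the number of $n\times n$ alternating sign matrices (ASMs). Let $A(n,r)$ count those whose first row has its $1$ in column $r$. Deleting the first row and column shows that $A(M+1,1)=A(M)$.

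The periodic XXZ Hamiltonian at $\Delta=-1/2$ commutes with the six-vertex transfer matrices whose weights satisfy
$$c^2=a^2+ab+b^2 .$$
On $N$ sites, a Bethe vector with roots $z_1,\dots,z_M$ has components
$$\Psi_{n_1,\dots,n_M}=\sum_{\pi\in \mathfrak S_M}C_\pi\prod_{k=1}^M z_{\pi(k)}^{\,n_k}.\tag{1}$$
Here $n_1<\dots<n_M$ are the positions of the down spins, and the amplitudes $C_\pi$ do not depend on these positions. The transfer-matrix eigenvalue is given by Lieb's formula [Ba, Ch. 8]:
$$\Lambda(a,b)=a^N\prod_{k=1}^M\frac{ab+(c^2-b^2)z_k}{a^2-abz_k}+b^N\prod_{k=1}^M\frac{a^2-c^2-abz_k}{ab-b^2z_k}.\tag{2}$$

The state studied in [RS1], called there the ground state candidate, is the one with $\Lambda=(a+b)^N$. Both sides are homogeneous of degree $N$. So it makes no difference whether this is read as an identity in a spectral parameter or in $a,b$.

For any vector $\psi$ with $M$ down spins, define $S_r(\psi)$ by
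$$\sum_{r=0}^M S_r(\psi)\,x^r=\sum_{\varepsilon\in\{0,1\}^M}x^{\varepsilon_1+\dots+\varepsilon_M}\,\psi_{1+\varepsilon_1,\,3+\varepsilon_2,\,\dots,\,2M-1+\varepsilon_M}.$$
Thus $S_0(\psi)=\psi_{1,3,\dots,2M-1}$. This is the component that [RS1] calls maximal, on numerical evidence.

**Theorem** (Razumov–Stroganov). *There is exactly one multiset $\{z_1,\dots,z_M\}$ of complex numbers for which $\Lambda(a,b)=(a+b)^N$ identically. For $0\le r\le M$, its elementary symmetric polynomials and its Bethe vector satisfy*
$$e_r(z_1,\dots,z_M)=\frac{A(M+1,r+1)}{A(M)},\qquad S_r(\Psi)=e_r(z_1,\dots,z_M)\,S_0(\Psi).$$

## 2. Earlier proofs, and what is new

The proof in [RS1] has five steps.

1. Pass to rapidities, and rewrite (2) as a three-term equation for a trigonometric polynomial.
2. Find the Fourier coefficients $\binom{M-1/3}{m}\binom{M+1/3}{M-m}$ of this polynomial. This step is imported from Stroganov [S1], who follows [FSZ]. It uses a reflection symmetry of the roots and the solution of a Vandermonde system.
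3. Deduce a second-order differential equation from these coefficients.
4. Transform it into a hypergeometric equation in the original variable.
5. Compare the resulting recurrence with the refined ASM theorem.

There are two variants. Colomo and Pronko [CP1] obtain the hypergeometric polynomial from the Fourier sum by a cubic transformation of ${}_2F_1$, which can replace steps 3 and 4. Stroganov [S2] shows, using the Izergin–Korepin determinant, that the ASM generating function satisfies the equation of step 1. The two sides can then be identified through the Vandermonde system. In [RS2] the determinant is replaced by an induction on the size of the matrices. The later paper [RSZ] on the ground state quotes the theorem from [RS1]. I know of no simpler proof than these.

**What is new** is the proof in Section 3, which replaces steps 1–4 by a few lines of calculus. It gives existence, uniqueness and the coefficients together, and it assumes no symmetry of the roots. Its only outside input is the one also used in step 5, Zeilberger's theorem [Z]:
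$$\frac{A(M+1,r+1)}{A(M+1,1)}=\binom{M+r}{M}\binom{2M-r}{M}\bigg/\binom{2M}{M}.\tag{3}$$

Section 3 is the complete proof. Section 4 shows that even (3) can be avoided, by shortening the argument of [S2, RS2] so that it needs neither a determinant nor an induction. Section 5 proves the identity for components directly from the transfer matrix.

Differentiating away a polynomial of low degree is a classical device in Padé approximation. The integral that appears below is Euler's integral for the ASM generating function, which is known in that role (see [CP2]). The point here is that it follows at once from (2).

## 3. The proof

Put $d=-a-b$ throughout, and let
$$Q(a,b)=\prod_{k=1}^M(a-bz_k),\qquad\text{so that}\qquad Q(1,-x)=\sum_{r=0}^M e_r\,x^r .$$
Since $c^2-b^2=-ad$ and $a^2-c^2=bd$, formula (2) reads
$$\Lambda(a,b)\,Q(a,b)=a^NQ(b,d)+b^NQ(d,a).$$
As $N$ is odd, the condition $\Lambda=(a+b)^N$ is equivalent to
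$$a^NQ(b,d)+b^NQ(d,a)+d^NQ(a,b)=0.\tag{$*$}$$

**Lemma.** *The homogeneous polynomials $Q$ of degree $M$ that satisfy $(*)$ are exactly the constant multiples of*
$$Q_0(a,b)=\int_0^1 s^M(1-s)^M\big((1-s)a-sb\big)^M\,\mathrm ds .$$

*Proof.* At $(a,b,d)=(1,-x,x-1)$, equation $(*)$ says
$$P(x):=(1-x)^{2M+1}Q(1,-x)=Q(-x,x-1)-x^{2M+1}Q(x-1,1).$$
Differentiate $M+1$ times. The first expression for $P$ shows that $P^{(M+1)}$ has degree at most $2M$ and is divisible by $(1-x)^M$. The second shows that it is divisible by $x^M$, because $Q(-x,x-1)$ has degree at most $M$. Hence
$$P^{(M+1)}(x)=\kappa\,x^M(1-x)^M$$
for a constant $\kappa$.

The polynomial $P$ and its first $M$ derivatives vanish at $1$. Taylor's formula and the substitution $t=1-s+sx$ therefore give
$$P(x)=\frac{\kappa}{M!}\int_1^x(x-t)^M\,t^M(1-t)^M\,\mathrm dt=\frac{(-1)^{M+1}\kappa}{M!}\,(1-x)^{2M+1}\,Q_0(1,-x).$$
So $Q$ is a multiple of $Q_0$.

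Conversely, integrate $\big(t(a-t)(t+b)\big)^M$ from $0$ to $a$, from $a$ to $-b$, and from $-b$ to $0$. The three integrals sum to zero. Parametrising each segment linearly by $s\in[0,1]$ shows that they equal $a^NQ_0(b,d)$, $d^NQ_0(a,b)$ and $b^NQ_0(d,a)$, respectively. So $Q_0$ satisfies $(*)$. ∎

*Proof of the Theorem.* Multisets $\{z_k\}$ correspond bijectively to homogeneous polynomials $Q$ of degree $M$ with $Q(1,0)=1$. Since $Q_0(1,0)>0$, the Lemma shows that exactly one of these satisfies $(*)$, namely $Q_0/Q_0(1,0)$.

By the binomial theorem and the beta integral, the coefficient of $x^r$ in $Q_0(1,-x)$ is
$$\binom Mr\int_0^1s^{M+r}(1-s)^{2M-r}\,\mathrm ds=\frac{M!^3}{(3M+1)!}\binom{M+r}{M}\binom{2M-r}{M}.$$
Dividing by the value at $r=0$ and using (3) gives $e_r=A(M+1,r+1)/A(M)$.

Finally, as in [RS1], formula (1) gives
$$\sum_r S_r(\Psi)\,x^r=\sum_\pi C_\pi\prod_k z_{\pi(k)}^{2k-1}\big(1+xz_{\pi(k)}\big)=S_0(\Psi)\prod_k(1+xz_k).$$
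Comparing coefficients completes the proof. ∎

Setting $(a,b)=(z_k,1)$ in $(*)$ gives the Bethe equations with denominators cleared:
$$z_k^N\prod_l(1+z_l+z_kz_l)=(-1)^{M-1}\prod_l(1+z_k+z_kz_l).$$

## 4. Supplement: avoiding Zeilberger's theorem

**Proposition 1.** *The polynomial $R(a,b)=\sum_{r=0}^M A(M+1,r+1)\,a^{M-r}(-b)^r$ satisfies $(*)$.*

Since $R(1,0)=A(M)$, the Lemma then gives $R=A(M)\,Q$. This proves the Theorem without (3), and the beta integral above yields (3) as a corollary.

We need one standard fact. Write $[t]=\sin t/\sin\frac\pi3$. Attach parameters $u_i$ to the rows and $y_j$ to the columns of an $n\times n$ ASM, and weight its entries as follows.

- A nonzero entry has weight $1$.
- A zero at $(i,j)$ has weight $[\frac\pi3+u_i-y_j]$ if the sum of the entries to its left equals the sum of the entries above it.
- Any other zero at $(i,j)$ has weight $[\frac\pi3-u_i+y_j]$.

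Let $Z$ be the sum, over all $n\times n$ ASMs, of the product of the weights. This is the six-vertex partition function with domain wall boundary conditions. By the Yang–Baxter equation, *$Z$ is symmetric in $y_1,\dots,y_n$*. See [Ko, Ku], or [RS2, §2] for these weights.

*Proof of Proposition 1.* Take $n=M+1$, $u_1=u$, and $u_i=0$ for $i>1$. Put
$$D(u)=[u]^M\prod_{j=1}^{M+1}[u-y_j],\qquad f(u)=D(u)Z(u),$$
$$G(u)=f(u)+f(u+\tfrac{2\pi}3)+f(u-\tfrac{2\pi}3).$$
The first row of an ASM has exactly $M$ zeros, so $f$ is a linear combination of products of $3M+1$ factors $\sin(u+\text{const})$. In particular $f(u+\pi)=(-1)^{M+1}f(u)$. We show that $G=0$, using Korepin's corner argument [Ko] twice.

Let $Z'$ be the partition function of order $M$ with all row parameters $0$ and column parameters $y_2,\dots,y_{M+1}$. At $u=y_1-\frac\pi3$, a zero in the top left corner has weight $0$. Only matrices with a $1$ there contribute, and the rest of their first row and first column is zero. Hence
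$$Z(y_1-\tfrac\pi3)=[\tfrac\pi3+y_1]^M\prod_{j>1}[\tfrac{2\pi}3-y_1+y_j]\;Z'=D(y_1+\tfrac\pi3)\,Z'.$$
Now use the symmetry to move $y_1$ to the last column, and take $u=y_1+\frac\pi3$. The same argument in the top right corner gives
$$Z(y_1+\tfrac\pi3)=[\tfrac\pi3-y_1]^M\prod_{j>1}[\tfrac{2\pi}3+y_1-y_j]\;Z'=-D(y_1-\tfrac\pi3)\,Z'.$$
Therefore $f(y_1-\frac\pi3)+f(y_1+\frac\pi3)=0$. Shifting the two arguments by $\pm\pi$ and using $f(y_1)=0$, we get $G(y_1)=0$.

By symmetry, $G(y_j)=0$ for every $j$. The zero set of $G$ is invariant under shifts by $\pi$ and by $2\pi/3$, so it contains all the points $y_j+k\pi/3$ with $k\in\mathbb Z$. For generic $y_j$ these are $6M+6$ distinct points modulo $2\pi$. A nonzero trigonometric polynomial of degree at most $3M+1$ has at most $6M+2$ zeros. So $G=0$ for generic $y_j$, and by continuity for all $y_j$.

Set all $y_j=0$ and put
$$(a,b,d)=\big([u+\tfrac{2\pi}3],\,[u+\tfrac{4\pi}3],\,[u]\big),$$
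so that $a+b+d=0$. All entries below the first row now have weight $1$. In the first row, zeros to the left of the $1$ have weight $-b$, and zeros to its right have weight $a$. Thus $f(u)=d^NR(a,b)$.

The shift $u\mapsto u+2\pi/3$ sends $(a,b,d)$ to $(b,d,a)$, so $G=0$ is equation $(*)$ for $R$ at these values of $a,b$. The equation is homogeneous and $a/b$ takes infinitely many values, so it holds identically. ∎

## 5. Supplement: components without the Bethe ansatz

Dividing by $S_0(\Psi)$, as [RS1] does, presupposes that this component of the Bethe vector (1) is nonzero. One can bypass the question by working with the eigenvector itself.

The transfer matrix is $T(a,b)=\operatorname{tr}(L_1\cdots L_N)$. Here $L_i$ is a $2\times2$ matrix of operators on site $i$, whose entries act on covectors by
$$\langle+|L=\begin{pmatrix}a\langle+|&0\\ c\langle-|&b\langle+|\end{pmatrix},\qquad \langle-|L=\begin{pmatrix}b\langle-|&c\langle+|\\0&a\langle-|\end{pmatrix}.$$

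**Proposition 2.** *Let $\psi$ be any vector with $M$ down spins such that $T(a,b)\psi=(a+b)^N\psi$ for all $a,b$. Then*
$$S_r(\psi)=\frac{A(M+1,r+1)}{A(M)}\,S_0(\psi)\qquad(0\le r\le M).$$

*Proof.* We use Baxter's triangularisation idea [Ba, Ch. 9] on pairs of sites. Let $v(a,b)=a\langle-+|-b\langle+-|$. Multiplying the two matrices above in both orders, and using $c^2-b^2=-ad$ and $a^2-c^2=bd$, gives
$$v(a,b)\,L_1L_2=\begin{pmatrix}a^2\,v(b,d)&0\\ c(a^2-b^2)\langle--|&b^2\,v(d,a)\end{pmatrix}.$$
This matrix and $\langle+|L$ are both lower triangular. Hence $w(a,b)=v(a,b)^{\otimes M}\otimes\langle+|$ satisfies
$$w(a,b)\,T(a,b)=a^Nw(b,d)+b^Nw(d,a).$$
Applying this to $\psi$ shows that
$$w(a,b)\,\psi=\sum_r S_r(\psi)\,a^{M-r}(-b)^r$$
satisfies $(*)$. By the Lemma it equals $S_0(\psi)\,Q_0(a,b)/Q_0(1,0)$, whose coefficients were found in Section 3. ∎

That the candidate really is the ground state is not part of the theorem of [RS1], and I do not reprove it. It is now known that the ground state with $M$ down spins satisfies the hypothesis of Proposition 2 and can be normalised to have positive components; see [RSZ] and the references there. For that vector, Proposition 2 gives $S_r/S_0=A(M+1,r+1)/A(M)$.
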